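\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\co}{\mathrm{co}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\proj}{\mathrm{proj}}

\begin{document}

\title{Most incompatible qubit measurements with finitely many settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work of Bavaresco et al.\ suggests that, for every $N$, the $N$ qubit measurements whose incompatibility best resists white noise can be taken projective. Equivalently, general measurements would be of no help in steering a two-qubit Werner state with $N$ settings. We prove this for all sufficiently large $N$, and show that every optimal family is then projective. For coplanar measurements we prove it for every $N$. Both results come from a sharp selection inequality for sums of vectors, which holds in any dimension and also bounds the circumradius of a Minkowski sum.
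\end{abstract}
\maketitle

\section*{Introduction}

Suppose that one may choose $N$ measurements of a qubit, and wants them to stay incompatible under as much white noise as possible. This paper asks whether anything is gained by allowing measurements that are not projective.

Throughout, $n\geq2$ is fixed, $B$ and $S$ are the Euclidean unit ball and unit sphere of $\R^n$, and $\sigma$ is the uniform probability measure on $S$. A \emph{measurement} is a finite family $M=(p_i,y_i)_{i\in I}$ such that
\[
p_i>0,\qquad y_i\in B,\qquad \sum_i p_i=1,\qquad \sum_i p_iy_i=0.
\]
For $n=3$ these are the qubit POVMs, the effects being $p_i(\mathrm{Id}+y_i\cdot\Sigma)$ with $\Sigma$ the vector of Pauli matrices. For general $n$ they are the measurements of the probabilistic theory whose state space is $B$, see \cite{BJN22}. We write $\nu_M=\sum_ip_i\delta_{y_i}$, and call $M$ \emph{projective} if $\nu_M=\frac12(\delta_m+\delta_{-m})$ for some $m\in S$. So a projective measurement is a sharp two-outcome measurement, whose outcomes may have been split at random.

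White noise with visibility $\eta\in[0,1]$ turns $M$ into $\eta M=(p_i,\eta y_i)_{i\in I}$. Measurements $M^x=(p^x_i,y^x_i)_{i\in I_x}$, $1\leq x\leq N$, are \emph{compatible} if there are a parent measurement $(q_\omega,z_\omega)_{\omega}$ and probability kernels $k^x(i|\omega)$ such that
\begin{equation}\label{eq:compat}
p^x_i\,(1,y^x_i)=\sum_\omega k^x(i|\omega)\,q_\omega\,(1,z_\omega),\qquad 1\leq x\leq N,\ i\in I_x.
\end{equation}
The \emph{critical visibility} $\eta(M^1,\ldots,M^N)$ is the largest $\eta\in[0,1]$ for which $\eta M^1,\ldots,\eta M^N$ are compatible. Let $\eta_N^\all$ be its infimum over all families of $N$ measurements, with any numbers of outcomes, and let $\eta_N^\proj$ be its infimum over projective families. For $n=3$, these are also the visibilities above which the Werner state
\[
\rho_\eta=\eta\,|\psi^-\rangle\langle\psi^-|+(1-\eta)\,\mathrm{Id}/4
\]
can be steered with $N$ general, respectively projective, settings \cite{QVB14,UMG14}.

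Bavaresco, Quintino, Guerini, Maciel, Cavalcanti and Terra Cunha \cite{BQG17} studied both numbers numerically for $n=3$. Their computations support the conjecture that
\begin{equation}\label{eq:conj}\tag{C}
\eta_N^\all=\eta_N^\proj
\end{equation}
for every $N$. The limit $N\to\infty$ of \eqref{eq:conj} was a long-standing problem. The projective threshold is $1/2$ \cite{Wer89,WJD07}, and Barrett's model \cite{Bar02} covered all POVMs up to $5/12$. The gap was closed by Zhang and Chitambar \cite{ZC24} and by Renner \cite{Ren24}. Their theorem has since been extended to unital qubit channels by Zhang \cite{Zha26}, and to Werner states of any dimension by Zhang and Chen \cite{ZCh26}. All these results allow infinitely many settings. For a finite $N$ they give only $1/2\leq\eta_N^\all\leq\eta_N^\proj$, while $\eta_N^\proj>1/2$. Exact values for finite $N$ are available for pairs of POVMs \cite{DFK19}, for coplanar projective measurements \cite{CZ26}, and for a few small families of two-outcome measurements, see \cite{Dich26}. To our knowledge, \eqref{eq:conj} was not known for any $N\geq4$.

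We now describe our results. They involve the constant
\begin{equation}\label{eq:lambda}
\lambda_N=\min\Big\{\max_{\ep\in\{\pm1\}^N}\Big|\sum_{x=1}^N\ep_xv_x\Big| \;:\; v_1,\ldots,v_N\in\R^n,\ \sum_{x=1}^N|v_x|=1\Big\},
\end{equation}
a weighted form of the polarization constant studied in \cite{AN19}. For $n=3$ its value is unknown for most $N$, and our proofs do not require it.

The first result (Theorem \ref{thm:main}) is that, in every dimension,
\[
\eta_N^\all=\eta_N^\proj=\lambda_N\qquad\text{for all sufficiently large }N.
\]
Moreover, for such $N$, a family that contains even one non-projective measurement is strictly less robust than the best projective family.

The second result, also part of Theorem \ref{thm:main}, is that \eqref{eq:conj} holds for every $N$ when $n=2$. Thus any $N$ coplanar qubit POVMs are compatible at visibility $1/(N\sin\frac{\pi}{2N})$, which is the threshold of $N$ equally spaced projective measurements.

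Both are deduced from a selection inequality (Theorem \ref{thm:selection}). For the same values of $N$, if each of the sets $A_1,\ldots,A_N\subset\R^n$ has $0$ in its convex hull, then one can pick $a_x\in A_x$ with
\[
|a_1+\cdots+a_N|\geq\lambda_N\,(|a_1|+\cdots+|a_N|).
\]
The worst sets are therefore the pairs $\{v,-v\}$. A consequence is a sharp lower bound on the circumradius of a Minkowski sum (Corollary \ref{cor:radii}), a question considered in \cite{BFGK18,AG25}.

We stress what is not proved. For $n\geq3$, our threshold $N_0$ comes from a compactness argument and we give no numerical bound on it. The case $N\leq n$ is elementary, so for qubits \eqref{eq:conj} remains open for the finitely many values $4\leq N<N_0$.

The proof for large $N$ goes as follows. We replace each set $A_x$ by one direction $m_x$, and take a parent $\mu$ for the $N$ projective measurements along these directions. We then show that $\mu$ also serves the original sets. If $\mu$ were uniform and the visibility were the limiting one, this would be an inequality of Zhang \cite{Zha26}, whose proof is in the spirit of Linhart's bound on the mean width \cite{Lin77}. But the visibility $\lambda_N$ is strictly larger, and that inequality has no margin to spare. Two facts overcome this. First, $\mu$ can always be chosen close to uniform, however badly the directions $m_x$ are spread. Second, a set at distance $\delta$ from a pair $\{v,-v\}$ loses $O(\delta^2)$ when it is replaced by one direction, and gains a quantity of order $\delta$ from its remaining points.

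Section \ref{sec:1} states the results and turns incompatibility into an inequality between vectors. Section \ref{sec:2} contains the averaging inequality and its stable form. In Section \ref{sec:3} we construct almost uniform parents. Section \ref{sec:4} treats the plane, where the parent is explicit, and Section \ref{sec:5} assembles the proofs. An elementary lemma on convex curves is proved in the Appendix.

\tableofcontents

\section{Compatibility and signed sums}\label{sec:1}

This section collects the basic properties of $\lambda_N$, states the main theorems, and gives the dual form of the problem.

\subsection{Notation and first properties}
The convex hull of a set $A$ is denoted by $\co(A)$. We write $\mathcal P(S)$ for the set of probability measures on $S$, with the weak topology, and call $\mu\in\mathcal P(S)$ \emph{symmetric} if it is invariant under $u\mapsto-u$. Put
\[
h_\mu(m)=\int|m\cdot u|\,\mu(du),\qquad \tau=\int|u_1|\,\sigma(du).
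\]
The function $h_\mu$ is $1$-Lipschitz and does not change when $\mu$ is symmetrized. We have $h_\sigma=\tau$ on $S$, with $0<\tau<1$, and $\tau=1/2$ if $n=3$. Note also that
\[
\max_{\ep}\Big|\sum_x\ep_xv_x\Big|=\max_{u\in S}\sum_x|v_x\cdot u|.
\]

\begin{lem}\label{lem:lambda}\
\begin{itemize}
\item[$(i)$] The sequence $(\lambda_N)$ is strictly decreasing and tends to $\tau$. If $N\leq n$, then $\lambda_N=N^{-1/2}$.
\item[$(ii)$] One has $\eta_N^\proj\leq\lambda_N$.
\item[$(iii)$] For any $m_1,\ldots,m_N\in S$, there is a symmetric $\mu\in\mathcal P(S)$ with $h_\mu(m_x)\geq\lambda_N$ for all $x$.
\end{itemize}
\end{lem}

\proof
$(i)$ Averaging over $u$ gives $\lambda_N\geq\tau$. If $m_1,m_2,\ldots$ are independent with law $\sigma$, then almost surely $\frac1N\sum_{x\leq N}|m_x\cdot u|\to\tau$, uniformly on $S$ by equicontinuity. Hence $\lambda_N\to\tau$.

Let $v_1,\ldots,v_N$ be optimal in \eqref{eq:lambda}, with $v_1\neq0$, and let $e\in S$ be orthogonal to $v_1$. Replace $v_1$ by the two vectors $v_1/2\pm te$, where $t>0$. The total length increases strictly. The new signed sums are the old ones and the vectors $s\pm2te$, where $s=\sum_{x\geq2}\ep_xv_x$. The parallelogram identity gives $|s|^2+|v_1|^2\leq\lambda_N^2$. So for small $t$ all the new sums have norm at most $\lambda_N$, and $\lambda_{N+1}<\lambda_N$.

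Finally, averaging $|\sum\ep_xv_x|^2$ over the signs gives $\lambda_N\geq N^{-1/2}$. Orthogonal vectors of equal length attain this bound when $N\leq n$.

$(ii)$ Write an optimal family as $v_x=t_xm_x$, with $t_x\geq0$ and $m_x\in S$. Suppose that the two-outcome projective measurements along the $m_x$ are compatible at visibility $\eta$. By \eqref{eq:compat},
\[
\eta\, m_x=\sum_\omega\big(k^x(+|\omega)-k^x(-|\omega)\big)q_\omega z_\omega,
\]
so $\eta\leq\sum_\omega q_\omega|m_x\cdot z_\omega|$. Multiplying by $t_x$ and summing over $x$ gives $\eta\leq\lambda_N$.

$(iii)$ Let $t$ run over the probability vectors in $\R^N$. By the minimax theorem,
\[
\max_{\mu\in\mathcal P(S)}\min_xh_\mu(m_x)=\min_t\max_{u\in S}\sum_xt_x|m_x\cdot u|\geq\lambda_N.
\]
It remains to symmetrize a maximizer.
\endproof

\subsection{Main results}

\begin{thm}\label{thm:main}
For every $n\geq2$ there is an integer $N_0=N_0(n)$ with the following properties.
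\begin{itemize}
\item[$(i)$] If $N\geq N_0$ or $N\leq n$, then $\eta_N^\all=\eta_N^\proj=\lambda_N$.
\item[$(ii)$] If $N\geq N_0$ and $\eta(M^1,\ldots,M^N)=\lambda_N$, then all the $M^x$ are projective.
\end{itemize}
Moreover, if $n=2$, then for every $N\geq1$
\[
\eta_N^\all=\eta_N^\proj=\lambda_N=\frac1{N\sin\frac{\pi}{2N}}.
\]
\end{thm}

Let us spell out the meaning for qubits.

\begin{cor}\label{cor:qubit}
Let $N\geq N_0(3)$ or $N\leq3$. If the Werner state $\rho_\eta$ can be steered with $N$ POVMs, then it can be steered with $N$ projective measurements. For every $N$, it can be steered with $N$ POVMs whose Bloch vectors lie in a common plane through the origin if and only if $\eta>1/(N\sin\frac\pi{2N})$.
\end{cor}

\proof
The conditional states prepared by $M$ are $\frac12p_i(\mathrm{Id}-\eta y_i\cdot\Sigma)$. A local hidden state model for them is therefore a decomposition \eqref{eq:compat} of the noisy measurements. If all the $y_i^x$ lie in a plane, the parent can be projected onto that plane, so the case $n=2$ applies.
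\endproof

The geometric content of Theorem \ref{thm:main} is the following statement.

\begin{thm}\label{thm:selection}
For every $n\geq2$ there is an integer $N_1=N_1(n)$ with the following property. Suppose that $N\geq N_1$, or $N\leq n$, or $n=2$. Let $b\in\R^n$, and let $A_1,\ldots,A_N\subset\R^n$ satisfy $0\in\co(A_x)$ for all $x$. Then there are $a_x\in A_x$ such that
\begin{equation}\label{eq:selection}
\Big|b+\sum_{x=1}^Na_x\Big|\geq\lambda_N\sum_{x=1}^N|a_x|.
\end{equation}
If $N\geq N_1$, and one of the sets avoids $0$ and is not contained in a line, then the $a_x$ can be chosen so that the inequality is strict.
\end{thm}

The constant is optimal, as one sees by taking $b=0$ and $A_x=\{v_x,-v_x\}$.

\begin{cor}\label{cor:radii}
Let $N$ be as in Theorem \ref{thm:selection}, and let $R$ denote the circumradius. For all nonempty compact sets $K_1,\ldots,K_N\subset\R^n$,
\[
R(K_1+\cdots+K_N)\geq\lambda_N\big(R(K_1)+\cdots+R(K_N)\big),
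\]
with equality for suitable segments.
\end{cor}

\proof
Translate each $K_x$ so that its circumcenter is $0$. The set $A_x=\{a\in K_x:|a|=R(K_x)\}$ then has $0$ in its convex hull. Apply \eqref{eq:selection} with $-b$ the circumcenter of the sum. Equality holds for $K_x=[-v_x,v_x]$, with $(v_x)$ optimal in \eqref{eq:lambda}.
\endproof

We claim no novelty for this corollary when $N\leq n$ or $n=2$, see \cite{BFGK18,AG25}. The corollary only uses sets $A_x$ contained in spheres. White noise requires vectors of unequal lengths, as the next subsection shows.

\subsection{Dual formulation}
By Strassen's theorem \cite{Str65}, compatibility means that the measures $\nu_{M^x}$ have a common majorant on $B$ for the convex order. We only need a finite-dimensional form of this duality, which we prove directly. The normalization of the witnesses is the one used in \cite[Proposition 1]{Zha26} for a fixed parent.

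\begin{prop}\label{prop:dual}
Suppose that $\eta=\eta(M^1,\ldots,M^N)<1$. Then $\eta>0$, and there are a nonempty set $J\subset\{1,\ldots,N\}$, a vector $b\in\R^n$, a number $D\geq0$ and sets $A_x\subset\R^n\setminus\{0\}$, $x\in J$, such that:
\begin{itemize}
\item[$(i)$] $0\in\co(A_x)$ for all $x\in J$;
\item[$(ii)$] for every choice of $a_x\in A_x$,
\[
\Big|b+\sum_{x\in J}a_x\Big|\leq\eta\Big(\sum_{x\in J}|a_x|-D\Big);
\]
\item[$(iii)$] if $D=0$, then $\nu_{M^x}$ is carried by $\{a/|a|:a\in A_x\}$ for every $x\in J$.
\end{itemize}
\end{prop}

\proof
Write $\nu_x=\nu_{M^x}$. There are three steps.

\smallskip
\noindent\textbf{Step 1.} We first find a supporting functional. Consider arrays with one entry $(r^x_i,v^x_i)\in\R\times\R^n$ for each $x$ and each $i\in I_x$. For $j\in\prod_xI_x$ and $u\in B$, let $e(j,u)$ be the array with entries $\mathbf 1_{\{i=j_x\}}(1,u)$. Let $C$ be the convex hull of all the $e(j,u)$. It is compact. Let $T(s)$ be the array with entries $p_i^x(1,sy^x_i)$.

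The measurements $sM^x$ are compatible if and only if $T(s)\in C$. Indeed, \eqref{eq:compat} writes $T(s)$ as a combination of the $e(j,z_\omega)$, with weights $q_\omega\prod_xk^x(j_x|\omega)$. Conversely, a convex combination equal to $T(s)$ provides a parent and deterministic kernels.

The set $C$ and all the $T(s)$ lie in the affine space $\mathcal A$ of arrays such that $\sum_ir^x_i=1$ for all $x$, and $v=\sum_iv^x_i$ does not depend on $x$. We claim that $T(0)$ is interior to $C$ in $\mathcal A$. Take an array in $\mathcal A$ close to $T(0)$, and let $U$ be uniform on $\{\pm e_1,\ldots,\pm e_n\}$. The numbers $\rho^x_i=r^x_i+n\,v^x_i\cdot U$ are positive, their sum over $i$ is $\rho=1+n\,v\cdot U$, and $\E[\rho^x_i(1,U)]=(r^x_i,v^x_i)$. So the array equals
\[
\E\Big[\rho\sum_j\prod_x\frac{\rho^x_{j_x}}{\rho}\;e(j,U)\Big],
\]
which belongs to $C$ because $\E\rho=1$.

It follows that $\eta>0$. Since $\eta<1$, the point $T(\eta)$ is on the relative boundary of $C$. Hence there is a linear form $L=\sum_{x,i}(c^x_ir^x_i+d^x_i\cdot v^x_i)$ with
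\[
\max_CL=L(T(\eta))>L(T(0)).
\]
Put $\ell^x_i(w)=c^x_i+\eta\, d^x_i\cdot w$ and $f_x=\max_i\ell^x_i$. The last display becomes
\begin{equation}\label{eq:support}
\max_{|w|\leq1/\eta}\sum_xf_x(w)=\sum_{x,i}p^x_i\,\ell^x_i(y^x_i)>\sum_{x,i}p^x_i\,\ell^x_i(0).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We now normalize the functions $f_x$. For $z\in B$, let $V_x(z)$ be the maximum of $\int f_x\,d\nu$ over probability measures $\nu$ on $B$ with barycenter $z$. The function $V_x$ is concave and dominates $f_x$ on $B$. Let $b_x$ be a supergradient of $V_x$ at $0$, and set
\[
g_x(w)=f_x(w)-V_x(0)-b_x\cdot w,\qquad Y_x=\{y\in B:g_x(y)=0\}.
\]
The function $g_x$ is convex on $\R^n$ and nonpositive on $B$. A maximizer for $V_x(0)$ is centered and carried by $Y_x$, so $0\in\co(Y_x)$.

Put $b=\sum_xb_x$ and $D=-\sum_x\int g_x\,d\nu_x\geq0$. Since $\ell^x_i\leq f_x$ and $\nu_x$ is centered, \eqref{eq:support} gives
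\begin{equation}\label{eq:g}
b\cdot w+\sum_xg_x(w)\leq-D,\qquad |w|\leq1/\eta.
\end{equation}

Let $J$ be the set of those $x$ for which $g_x$ takes a negative value somewhere on $\R^n$. Suppose that $J$ is empty. Adding \eqref{eq:g} at $w$ and at $-w$ shows that every $g_x$ vanishes on the ball of radius $1/\eta>1$. Each $f_x$ is then affine on this ball, so
\[
\sum_{x,i}p^x_if_x(y^x_i)=\sum_xf_x(0)\leq\sum_{x,i}p^x_i\,\ell^x_i(y^x_i),
\]
by \eqref{eq:support}. Thus $\ell^x_i$ touches $f_x$ from below at the interior point $y^x_i$, and the two functions coincide on the ball. This contradicts the strict inequality in \eqref{eq:support}. Hence $J\neq\emptyset$.

\smallskip
\noindent\textbf{Step 3.} Let $x\in J$ and $y\in Y_x$, and choose a subgradient $a$ of $g_x$ at $y$. We have $a\neq0$, since otherwise $g_x\geq0$ everywhere. For $w\in B$ we have $a\cdot(w-y)\leq g_x(w)\leq0$. This forces $y=a/|a|$, and so
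\[
g_x(w)\geq a\cdot w-|a|,\qquad w\in\R^n.
\]
Let $A_x$ be the set of the vectors $a$ chosen in this way. Its directions are exactly the points of $Y_x$, which gives $(i)$ and $(iii)$. To get $(ii)$, insert the last inequality in \eqref{eq:g}, use $g_x\geq0$ for $x\notin J$, and maximize over $w$.
\endproof

\section{An averaging inequality and its stability}\label{sec:2}

For $a\in\R^n$ and for a nonempty finite set $A\subset\R^n$, we put
\[
\ell_a(w)=a\cdot w-|a|,\qquad F_A(w)=\max_{a\in A}\ell_a(w).
\]
Inequality \eqref{eq:selection} will follow once we find a single symmetric measure $\mu$ for which all the averages $\int F_{A_x}(u/\lambda_N)\,\mu(du)$ are nonnegative. Here we study one such average, first for $\mu=\sigma$ and then for $\mu$ close to $\sigma$.

\subsection{The uniform measure}
For $n=3$, the inequality below and its proof are due to Zhang \cite[Lemma 1]{Zha26}. The comparison of a cell with a hemisphere goes back to Linhart \cite{Lin77}. We give the argument because we need the equality case.

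\begin{prop}\label{prop:uniform}
Let $A\neq\{0\}$ be a finite set with $0\in\co(A)$. Then
\[
\int F_A(u/\tau)\,\sigma(du)\geq0,
\]
and equality is possible only if $A=\{a,-a\}$ for some $a$.
\end{prop}

\proof
If $0\in A$, then $F_A\geq\max(\ell_a,0)$ for some $a\neq0$, and the integral is positive because $\tau<1$. So assume that $0\notin A$.

Let $\theta_1,\ldots,\theta_k\in S$ be the distinct directions of the points of $A$, and choose any $\alpha_i>0$ with $\alpha_i\theta_i\in A$. The cells
\[
C_i=\{u\in S:\theta_i\cdot u\geq\theta_j\cdot u\text{ for all }j\}
\]
cover $S$ and overlap only in null sets. Since $0\in\co\{\theta_1,\ldots,\theta_k\}$, the cell $C_i$ is contained in the hemisphere $\{\theta_i\cdot u\geq0\}$. It is also the trace of a convex cone that has $\theta_i$ in its interior. Therefore, for each unit vector $v\perp\theta_i$, it meets the meridian $\theta_i\cos t+v\sin t$, $0\leq t\leq\pi/2$, in an interval $0\leq t\leq\rho_i(v)$ with $\rho_i(v)>0$.

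The function
\[
H(\rho)=\int_0^\rho\Big(\frac{\cos t}\tau-1\Big)\sin^{n-2}t\,dt
\]
vanishes at $0$, and at $\pi/2$ by the definition of $\tau$. In between it first increases and then decreases, so it is positive on $(0,\pi/2)$. In polar coordinates, $\int_{C_i}(\theta_i\cdot u/\tau-1)\,d\sigma$ is a positive multiple of the average of $H(\rho_i(v))$ over $v$. Hence
\begin{equation}\label{eq:cells}
\int F_A(u/\tau)\,\sigma(du)\geq\sum_i\alpha_i\int_{C_i}\Big(\frac{\theta_i\cdot u}\tau-1\Big)\sigma(du)\geq0.
\end{equation}

Suppose that the left-hand side is zero. Then $\rho_i=\pi/2$ almost everywhere, so every cell has measure $1/2$. Thus $k=2$ and $\theta_2=-\theta_1$. The first inequality in \eqref{eq:cells} is also an equality, for every choice of the $\alpha_i$. So for each $a\in A$ we have $F_A(u/\tau)=\ell_a(u/\tau)$ on the closed hemisphere centered at $a/|a|$. Evaluating at a point $u\perp\theta_1$ shows that all the points of $A$ have the same length.
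\endproof

\subsection{Measures close to the uniform one}
Proposition \ref{prop:uniform} is an equality for pairs $\{a,-a\}$, so it does not survive an arbitrary small perturbation of $\sigma$ and $\tau$. The next result says that it does survive if the perturbed measure satisfies one linear constraint, attached to a diameter of $A$.

\begin{prop}\label{prop:stable}
There are a neighborhood $\mathcal U$ of $\sigma$ in $\mathcal P(S)$ and a number $\eta_0>\tau$, depending only on $n$, with the following property. Let $A\subset\R^n\setminus\{0\}$ have at most $n+2$ points and satisfy $0\in\co(A)$. Let $a^+,a^-$ be two points of $A$ at maximal distance, and let $m=(a^+-a^-)/|a^+-a^-|$. If $\eta\in[\tau,\eta_0]$, and if $\mu\in\mathcal U$ is symmetric with $h_\mu(m)\geq\eta$, then
\[
\int F_A(u/\eta)\,\mu(du)\geq0.
\]
The inequality is strict if $A$ is not contained in a line.
\end{prop}

\proof
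Put $G=\max(\ell_{a^+},\ell_{a^-})$, so that $G\leq F_A$. For all $w$,
\[
G(w)+G(-w)\geq|(a^+-a^-)\cdot w|-|a^+|-|a^-|.
\]
Since $\mu$ is symmetric and $h_\mu(m)\geq\eta$, this gives
\begin{equation}\label{eq:deficit}
\int G(u/\eta)\,\mu(du)\geq-\Delta,\qquad\text{where}\quad\Delta=\frac{|a^+|+|a^-|-|a^+-a^-|}2.
\end{equation}
If $A$ is contained in a line, then $0\in[a^-,a^+]$ and $\Delta=0$, which settles this case.

Suppose now that no $\mathcal U$ and $\eta_0$ work for the other sets. Then there are sets $A_k$ not contained in a line, symmetric measures $\mu_k\to\sigma$ and numbers $\eta_k\to\tau$ that satisfy the hypotheses, with
\begin{equation}\label{eq:contra}
\int F_{A_k}(u/\eta_k)\,\mu_k(du)\leq0.
\end{equation}
Let $a_k^\pm$, $G_k$ and $\Delta_k$ be the corresponding objects. We will pass to subsequences without changing notation.

\smallskip
\noindent\textbf{Step 1.} We identify the limit of $A_k$. Since $F_{tA}=tF_A$ for $t>0$, we may assume that $\max_{a\in A_k}|a|=1$. List each $A_k$ as $n+2$ points, with repetitions, and assume that these points converge. The limit set $A_\infty$ contains a unit vector, and $0\in\co(A_\infty)$. The integrands in \eqref{eq:contra} converge uniformly on $S$, so $\int F_{A_\infty}(u/\tau)\,d\sigma\leq0$.

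By Proposition \ref{prop:uniform}, $A_\infty=\{e,-e\}$ with $e\in S$. We may assume that $a_k^\pm\to\pm e$. Split $A_k$ into the set $A_k^+$ of points near $e$ and the set $A_k^-$ of points near $-e$, and put
\[
\delta_k=\max_{\pm}\ \max_{a\in A_k^\pm}|a-a_k^\pm|.
\]
Then $\delta_k\to0$. Also $\delta_k>0$, since $A_k$ has at least three points.

\smallskip
\noindent\textbf{Step 2.} We show that the loss $\Delta_k$ is quadratic in $\delta_k$. Since $0\in\co(A_k)$, the segment $[a_k^-,a_k^+]$ passes within distance $\delta_k$ of $0$. Let $z_k$ be the orthogonal projection of $0$ on the line spanned by this segment, so that $|z_k|\leq\delta_k$. For large $k$, the point $z_k$ lies on the segment and $|a_k^\pm-z_k|\geq1/2$. Then
\[
|a_k^\pm|=\sqrt{|a_k^\pm-z_k|^2+|z_k|^2}\leq|a_k^\pm-z_k|+\delta_k^2.
\]
Adding these two inequalities gives $\Delta_k\leq\delta_k^2$.

\smallskip
\noindent\textbf{Step 3.} We show that the gain from the other points is linear in $\delta_k$. Exchanging the labels $+$ and $-$ if necessary, we may assume that $\delta_k=|c_k-a_k^+|$ with $c_k\in A_k^+$, and that $(c_k-a_k^+)/\delta_k\to d\in S$. The norm is $C^1$ near $e$, so $(|c_k|-|a_k^+|)/\delta_k\to d\cdot e$. Consequently,
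\[
\frac{\ell_{c_k}(u/\eta_k)-\ell_{a_k^+}(u/\eta_k)}{\delta_k}\longrightarrow\psi(u):=d\cdot\Big(\frac u\tau-e\Big),
\]
uniformly on $S$.

The open hemisphere $S_e=\{u\in S:e\cdot u>0\}$ has barycenter $\tau e$, so $\psi$ has mean zero on $S_e$. It does not vanish identically there, because $S_e$ is not contained in a hyperplane. So there is a continuous function $\chi:S\to[0,1]$, with compact support in $S_e$, such that
\[
\kappa:=\int\chi\,\max(\psi,0)\,d\sigma>0.
\]
For large $k$ we have $G_k(u/\eta_k)=\ell_{a_k^+}(u/\eta_k)$ on the support of $\chi$. Hence, on all of $S$,
\[
(F_{A_k}-G_k)(u/\eta_k)\geq\chi(u)\max\big(\ell_{c_k}(u/\eta_k)-\ell_{a_k^+}(u/\eta_k),\,0\big).
\]
Since $\mu_k\to\sigma$, the $\mu_k$-integral of the right-hand side is $(\kappa+o(1))\delta_k$. Together with \eqref{eq:deficit} and Step 2, this gives
\[
\int F_{A_k}(u/\eta_k)\,\mu_k(du)\geq(\kappa+o(1))\,\delta_k-\delta_k^2.
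\]
The right-hand side is positive for large $k$, which contradicts \eqref{eq:contra}.
\endproof

\section{Almost uniform parents}\label{sec:3}

In this section we show that, for large $N$, the measure in Lemma \ref{lem:lambda}\,$(iii)$ can be taken close to $\sigma$ with no loss of visibility. We use the injectivity of the cosine transform \cite[Section 3.5]{Sch14}: a symmetric measure $\mu$ on $S$ is determined by $h_\mu$. Since $\int h_\mu\,d\sigma=\tau$ for every $\mu\in\mathcal P(S)$, it has the following consequence.

\begin{lem}\label{lem:cosine}
If $\mu\in\mathcal P(S)$ is symmetric, and if $h_\mu\geq\tau$ on $S$ or $h_\mu\leq\tau$ on $S$, then $\mu=\sigma$.
\end{lem}

\begin{prop}\label{prop:spread}
Let $\mathcal U$ be a neighborhood of $\sigma$ in $\mathcal P(S)$. For all sufficiently large $N$ and all $m_1,\ldots,m_N\in S$, there is a symmetric $\mu\in\mathcal U$ such that $h_\mu(m_x)\geq\lambda_N$ for all $x$.
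\end{prop}

\proof
Suppose that the statement fails along a sequence $N_k\to\infty$, and let $X_k=\{\pm m_1,\ldots,\pm m_{N_k}\}$ be the corresponding sets of directions. We may assume that $X_k$ converges in the Hausdorff distance to a closed symmetric set $X\subset S$.

Assume first that $X=S$. Let $\mu_k$ be given by Lemma \ref{lem:lambda}\,$(iii)$, so that $h_{\mu_k}\geq\lambda_{N_k}\geq\tau$ on $X_k$. The functions $h_{\mu_k}$ are $1$-Lipschitz, so every limit point $\mu$ of $(\mu_k)$ satisfies $h_\mu\geq\tau$ on $S$. By Lemma \ref{lem:cosine}, $\mu_k\to\sigma$. Thus $\mu_k\in\mathcal U$ for large $k$, a contradiction.

Assume now that $X\neq S$. If $\pi$ is a probability measure on $X$, its symmetrization is carried by $X$ and therefore differs from $\sigma$. Lemma \ref{lem:cosine} gives $\max_Sh_\pi>\tau$. By the minimax theorem and the compactness of $\mathcal P(X)$,
\[
\max_{\mu\in\mathcal P(S)}\min_Xh_\mu=\min_{\pi\in\mathcal P(X)}\max_Sh_\pi>\tau.
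\]
So there are a symmetric $\mu'$ and $\gamma>0$ such that $h_{\mu'}\geq\tau+\gamma$ on $X$. Fix $t>0$ so small that $\mu=(1-t)\sigma+t\mu'$ belongs to $\mathcal U$. Then $h_\mu\geq\tau+t\gamma$ on $X$. Since $X_k\to X$ and $\lambda_{N_k}\to\tau$, we get $h_\mu\geq\lambda_{N_k}$ on $X_k$ for large $k$. This is again a contradiction.
\endproof

\begin{thm}\label{thm:large}
There is an integer $N_1=N_1(n)$ with the following property. Let $N\geq N_1$, and consider at most $N$ sets $A_x\subset\R^n\setminus\{0\}$, each with at most $n+2$ points and with $0\in\co(A_x)$. Then there is a symmetric $\mu\in\mathcal P(S)$ such that
\[
\int F_{A_x}(u/\lambda_N)\,\mu(du)\geq0\qquad\text{for all }x,
\]
with strict inequality whenever $A_x$ is not contained in a line.
\end{thm}

\proof
Take $\mathcal U$ and $\eta_0$ from Proposition \ref{prop:stable}. Choose $N_1$ so large that $\lambda_{N_1}\leq\eta_0$ and that Proposition \ref{prop:spread} applies to all $N\geq N_1$. Let $m_x$ be the direction of a diameter of $A_x$, and add arbitrary directions if there are fewer than $N$ sets. Proposition \ref{prop:spread} provides $\mu$, and Proposition \ref{prop:stable} applies to each set with $\eta=\lambda_N$.
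\endproof

\section{The particular case of the plane}\label{sec:4}

In this section $n=2$ and $N\geq3$. We put
\[
\beta=\frac\pi{2N},\qquad\eta=\frac1{N\sin\beta},
\]
so that $2/\pi<\eta\leq2/3$ and $\cos\beta\geq\sqrt3/2$. Compactness can now be replaced by an explicit construction, in which the parent is the distribution of the normal along a convex curve. The link between planar compatibility and perimeters is known for projective measurements, see \cite{CZ26} and, for signed sums, \cite{AN19}. The new point is that the curve can be made round enough to serve three-outcome measurements as well.

\subsection{Construction of the curve}

\begin{lem}\label{lem:curve}
For any $\xi_1,\ldots,\xi_N\in S$, there is a convex body $P=-P$ of perimeter $4/\eta$, which contains all the $\xi_x$ and satisfies $\frac{\sqrt3}2B\subset P\subset B$.
\end{lem}

\proof
Let $P_0$ be the convex hull of the points $\pm\xi_x$ and the disk $(\cos\beta)B$. These points cut $S$ into $2N$ arcs, of lengths $2t_k\geq0$ with $\sum_kt_k=\pi$. Consider the part of $\partial P_0$ in the $k$-th sector. If $t_k\leq\beta$, it is a chord of length $2\sin t_k$. Otherwise it consists of two tangent segments and an arc of the disk, with total length $2\sin\beta+2(t_k-\beta)\cos\beta$.

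By the concavity of the sine, the second expression is an upper bound in both cases. Summing over $k$ shows that the perimeter of $P_0$ is at most $4N\sin\beta=4/\eta$. Since $4/\eta<2\pi$, some Minkowski combination $P=(1-t)P_0+tB$ has perimeter exactly $4/\eta$.
\endproof

\subsection{Splitting a half of the curve}
The next lemma is proved in the Appendix.

\begin{lem}\label{lem:split}
Let $P=-P$ be a convex body of perimeter $4/\eta$, with $\frac{\sqrt3}2B\subset P\subset B$ and $(1,0)\in P$. Let $\Gamma$ be the upper half of $\partial P$. For $z=(z_1,z_2)\in\Gamma$, let $s(z)$ be the length of $\Gamma$ between $(-1,0)$ and $z$. If $0\leq\delta'\leq\delta$ and $2\delta+\delta'\leq\pi$, then there is a point $z\in\Gamma$ at which both
\begin{align*}
f(z)&=(1+z_1)\cos\delta+z_2\sin\delta-\eta\,s(z),\\
g(z)&=(1-z_1)\cos\delta'+z_2\sin\delta'-\eta\,\big(2/\eta-s(z)\big)
\end{align*}
are nonnegative.
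\end{lem}

\begin{thm}\label{thm:plane}
Consider at most $N$ finite sets $A_x\subset\R^2\setminus\{0\}$ with $0\in\co(A_x)$. Then there is a symmetric $\mu\in\mathcal P(S)$ such that $\int F_{A_x}(u/\eta)\,\mu(du)\geq0$ for all $x$.
\end{thm}

\proof
By Carath\'eodory's theorem, $A_x$ contains either two points with opposite directions, or three points with distinct directions that cut $S$ into arcs of length at most $\pi$.

In the second case, label the directions $\theta_1,\theta_2,\theta_3$ so that the arcs between them satisfy $\gamma_{23}\leq\gamma_{12}\leq\gamma_{13}$, and put $\delta=\pi-\gamma_{12}$ and $\delta'=\pi-\gamma_{13}$. Then $0\leq\delta'\leq\delta$. Since $\delta+\delta'=\gamma_{23}\leq\gamma_{12}$, we also have $2\delta+\delta'\leq\pi$. In the first case, put $\theta_2=\theta_3=-\theta_1$ and $\delta=\delta'=0$. In both cases, in suitable orthonormal coordinates that depend on $x$,
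\[
\theta_1=(0,-1),\qquad\theta_2=(-\sin\delta,\cos\delta),\qquad\theta_3=(\sin\delta',\cos\delta').
\]

Let $\xi_x$ be the point $(1,0)$ in these coordinates, and add arbitrary points if there are fewer than $N$ sets. Take $P$ from Lemma \ref{lem:curve}. Let $\mathbf n$ be the outer unit normal of $\partial P$, and let $\mu$ be its law under normalized arc length. This measure is symmetric.

Fix $x$, work in the corresponding coordinates, and let $z$ be given by Lemma \ref{lem:split}. Cut $\partial P$ into its lower half $\Gamma_1$, the part $\Gamma_2$ of $\Gamma$ from $(-1,0)$ to $z$, and the remaining part $\Gamma_3$. The integral of $\mathbf n$ along an arc is its chord rotated by a right angle. So the three integrals
\[
\int_{\Gamma_i}(\theta_i\cdot\mathbf n-\eta)\,ds,\qquad i=1,2,3,
\]
are equal to $0$, $f(z)$ and $g(z)$ respectively, and are all nonnegative. On $\Gamma_i$ we have $F_{A_x}(\mathbf n/\eta)\geq\frac{\alpha_i}\eta(\theta_i\cdot\mathbf n-\eta)$, where $\alpha_i>0$ and $\alpha_i\theta_i\in A_x$. Summing over $i$ gives the result.
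\endproof

\section{Proofs of the main results}\label{sec:5}

We first prove the selection inequality, and then combine it with Proposition \ref{prop:dual}.

\proof[Proof of Theorem \ref{thm:selection}]
Suppose that $N\leq n$. Choose independent centered random vectors $a_x$, each taking finitely many values in $A_x$. Then
\[
\E\Big|b+\sum_xa_x\Big|^2=|b|^2+\sum_x\E|a_x|^2\geq\frac1N\,\E\Big(\sum_x|a_x|\Big)^2.
\]
So some realization satisfies \eqref{eq:selection}, with $\lambda_N=N^{-1/2}$.

Suppose that $N\geq N_1$, with $N_1$ as in Theorem \ref{thm:large}. If $0\in A_x$, we take $a_x=0$ and discard this set. By Carath\'eodory's theorem, each remaining set may be replaced by a subset of at most $n+1$ points that still has $0$ in its convex hull. By keeping one more point, we can ensure that this subset is not contained in a line whenever the original set is not.

Let $\mu$ be given by Theorem \ref{thm:large}. Since $\mu$ is centered,
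\[
\int\Big(\frac{b\cdot u}{\lambda_N}+\sum_xF_{A_x}(u/\lambda_N)\Big)\mu(du)\geq0.
\]
So the integrand is nonnegative at some $u\in S$. Taking for $a_x$ a maximizer in $F_{A_x}(u/\lambda_N)$, we obtain
\[
\Big(b+\sum_xa_x\Big)\cdot u\geq\lambda_N\sum_x|a_x|,
\]
which implies \eqref{eq:selection}. If one of the remaining sets is not contained in a line, the integral is positive and the inequality is strict.

Finally, let $n=2$ and $N\geq3$. The same argument, based on Theorem \ref{thm:plane}, gives \eqref{eq:selection} with $\eta=1/(N\sin\frac\pi{2N})$ in place of $\lambda_N$. Applying this with $b=0$ and $A_x=\{v_x,-v_x\}$ shows that $\lambda_N\geq\eta$. Conversely, take $N$ unit vectors on equally spaced lines. The convex hull of their signed sums is a regular $2N$-gon with side $2$, whose circumradius is $1/\sin\frac\pi{2N}$. Hence $\lambda_N=\eta$.
\endproof

\proof[Proof of Theorem \ref{thm:main}]
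Put $N_0=N_1+1$, and suppose that $N\geq N_0$, or $N\leq n$, or $n=2$. Let $M^1,\ldots,M^N$ be measurements with critical visibility $\eta$. We claim that $\eta\geq\lambda_N$.

This is clear if $\eta=1$. Otherwise take $J$, $b$, $D$ and $(A_x)_{x\in J}$ from Proposition \ref{prop:dual}, and put $A_x=\{0\}$ for $x\notin J$. Theorem \ref{thm:selection} provides $a_x\in A_x$ with
\begin{equation}\label{eq:final}
\lambda_N\sum_{x\in J}|a_x|\leq\Big|b+\sum_{x\in J}a_x\Big|\leq\eta\Big(\sum_{x\in J}|a_x|-D\Big).
\end{equation}
Since $\sum_{x\in J}|a_x|>0$, the claim follows. With Lemma \ref{lem:lambda}\,$(ii)$ we get
\[
\lambda_N\leq\eta_N^\all\leq\eta_N^\proj\leq\lambda_N.
\]
This proves $(i)$. It also proves the planar statement: $\lambda_N$ was computed above for $N\geq3$, and the formula agrees with $N^{-1/2}$ for $N\leq2$.

For $(ii)$, let $N\geq N_0$ and $\eta=\lambda_N$. Then $\eta<1$, and \eqref{eq:final} forces $D=0$. If $J$ had at most $N-1$ elements, Theorem \ref{thm:selection} applied to $N-1\geq N_1$ sets would give $\eta\geq\lambda_{N-1}>\lambda_N$. Hence $J=\{1,\ldots,N\}$.

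If some $A_x$ were not contained in a line, the first inequality in \eqref{eq:final} could be made strict, which is impossible. So each $A_x$ lies in a line, and this line passes through $0$. By Proposition \ref{prop:dual}\,$(iii)$, $\nu_{M^x}$ is carried by a pair $\{m_x,-m_x\}\subset S$. Being centered, it equals $\frac12(\delta_{m_x}+\delta_{-m_x})$.
\endproof

\begin{rem}
For large $N$, the conclusion $\lambda_N=\eta_N^\all$ rests on the fact that a parent at visibility $\lambda_N$ can be chosen close to $\sigma$. For $n=3$ and small $N$ there is no reason for such a parent to exist. The remaining cases of \eqref{eq:conj} seem to require a substitute for Lemma \ref{lem:curve}, that is, quantitative information on near-minimizers in \eqref{eq:lambda}.
\end{rem}

\appendix
\numberwithin{equation}{section}

\section{Proof of Lemma \ref{lem:split}}

Write the points of $\Gamma$ as $z=r(-\cos\psi,\sin\psi)$, with $0\leq\psi\leq\pi$ and $\sqrt3/2\leq r\leq1$. The length of $\Gamma$ is $2/\eta$. Put $\varphi(z)=1+z_1-\eta\,s(z)$, so that
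\begin{equation}\label{eq:fg}
\begin{aligned}
f(z)&=\varphi(z)+\sin\delta\,\Big(z_2-(1+z_1)\tan\frac\delta2\Big),\\
g(z)&=-\varphi(z)+\sin\delta'\,\Big(z_2-(1-z_1)\tan\frac{\delta'}2\Big).
\end{aligned}
\end{equation}

\subsection{Three estimates}
First, the tangent lines of $\Gamma$ are at distance $p\geq\sqrt3/2$ from the origin, and $p\,ds=r^2\,d\psi$. Since $\eta\leq2/3$, we get $\eta\,ds\leq\frac4{3\sqrt3}\,d\psi\leq0.77\,d\psi$. Therefore, if $\psi+\delta\geq\pi/2$,
\begin{equation}\label{eq:E1}
f(z)=\cos\delta-r\cos(\psi+\delta)-\eta\,s(z)\geq Q(\psi,\delta)-0.77\,\psi,
\end{equation}
where
\[
Q(\psi,\delta)=\cos\delta-\frac{\sqrt3}2\cos(\psi+\delta).
\]
In the same way, $g(z)\geq Q(\pi/2,\delta')-0.77\,\pi/2$ at $\psi=\pi/2$. For fixed $\psi$, the function $Q$ is a combination of $\cos\delta$ and $\sin\delta$ with nonnegative coefficients. It is thus concave on $0\leq\delta\leq\pi/2$, and lower bounds on an interval need only be checked at its endpoints.

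Second, the slope $z_2/(1+z_1)=r\sin\psi/(1-r\cos\psi)$ increases with $r$. It exceeds $1.3$ at $\psi=\pi/3$ and at $\psi=\pi/4$. An arc is at least as long as its chord, so at these two points
\[
\eta\,s(z)\geq\frac2\pi\sqrt{1+1.3^2}\,(1+z_1)\geq1+z_1.
\]
The same argument applies from the other end of $\Gamma$. Hence
\begin{equation}\label{eq:E2}
\varphi\leq0\ \text{ at }\psi=\frac\pi4\text{ and }\psi=\frac\pi3,\qquad\varphi\geq0\ \text{ at }\psi=\frac{2\pi}3.
\end{equation}

Third, $z_2/(1+|z_1|)=r\sin\psi/(1+r|\cos\psi|)$ also increases with $r$. This gives
\begin{equation}\label{eq:E3}
\frac{z_2}{1+|z_1|}\geq
\begin{cases}
0.523>\tan27.5^\circ&\text{if }\pi/3\leq\psi\leq2\pi/3,\\
0.379>\tan20^\circ&\text{if }\psi=\pi/4.
\end{cases}
\end{equation}

\subsection{Choice of the point}
Recall that $\delta'\leq\delta$ and $2\delta+\delta'\leq180^\circ$. Four cases cover all possibilities.

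\smallskip
\noindent\emph{Case 1: $\delta\leq55^\circ$.} By \eqref{eq:E2}, $\varphi$ vanishes at some point with $\pi/3\leq\psi\leq2\pi/3$. At this point $f\geq0$ and $g\geq0$, by \eqref{eq:fg} and \eqref{eq:E3}.

\smallskip
\noindent\emph{Case 2: $\delta'\geq55^\circ$.} Both angles then lie in $[55^\circ,62.5^\circ]$. Take $\psi=\pi/2$. At the endpoints of this interval, $Q$ exceeds $1.28$ and $1.22$ respectively, while $0.77\,\pi/2<1.21$. So $f\geq0$ and $g\geq0$, by \eqref{eq:E1} and its analogue for $g$.

\smallskip
\noindent\emph{Case 3: $55^\circ\leq\delta\leq70^\circ$ and $\delta'\leq55^\circ$.} Take $\psi=\pi/3$. Then $g\geq0$ by \eqref{eq:fg}, \eqref{eq:E2} and \eqref{eq:E3}. At $\delta=55^\circ$ and $\delta=70^\circ$, $Q$ exceeds $0.93$ and $0.89$ respectively, while $0.77\,\pi/3<0.81$. So $f\geq0$ by \eqref{eq:E1}.

\smallskip
\noindent\emph{Case 4: $\delta\geq70^\circ$.} Here $\delta\leq90^\circ$ and $\delta'\leq40^\circ$. Take $\psi=\pi/4$. Then $g\geq0$ by \eqref{eq:fg}, \eqref{eq:E2} and \eqref{eq:E3}. At $\delta=70^\circ$ and $\delta=90^\circ$, $Q$ exceeds $0.70$ and $0.612$ respectively, while $0.77\,\pi/4<0.605$. So $f\geq0$ by \eqref{eq:E1}.
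\qed

\end{document}
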